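# A short proof that the Hessian of the pure connection action is elliptic modulo gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine, Krasnov and Panov proved that the Hessian of the volume functional on definite connections over a closed 4-manifold is elliptic modulo gauge and has finitely many positive eigenvalues. We give a proof of about one page. The matrix $F_i\wedge F_j$ is affine along the lines that determine the principal symbol. As a result, the theorem reduces to the Cauchy–Schwarz inequality and the fact that a skew endomorphism of $\mathbb R^3$ is a cross product. The proof applies at every definite connection, critical or not.

## 1. Statement

Let $X$ be a closed 4-manifold and $E\to X$ an oriented Euclidean bundle of rank 3, identified with $\mathfrak{so}(E)$. A metric connection $A$ with curvature $F$ is *definite* if $F(u,w)\ne0$ whenever $u,w$ are independent tangent vectors [FP]. Equivalently, there is a volume form $\nu$ for which the matrix $M=M(F)$ defined by
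$$F_i\wedge F_j=M_{ij}\,\nu$$
is positive definite. Here $F_1,F_2,F_3$ are the components of $F$ in an orthonormal frame of $E$.

The *pure connection action* is
$$S(A)=\int_X L(F)\,\nu,\qquad L(F)=\frac1{12\pi^2}\Big(\operatorname{tr}\sqrt{M(F)}\Big)^2 .$$
By homogeneity it does not depend on $\nu$. It is a constant multiple of the volume of a metric $g_A$ determined by $F$, and $g_A$ is Einstein when $A$ is a critical point [K1, FKP].

Fix a definite connection $A$. All norms and adjoints are taken with respect to $g_A$, although no property of this metric will be used. We take $\nu$ to be its volume form, and **we keep $\nu$ fixed when varying the connection**.

The *Hessian* is the symmetric form $H$ on $\Omega^1(E)$, or equivalently the formally self-adjoint operator $D$, given by
$$H(a,a)=\langle Da,a\rangle_{L^2}=\frac{d^2}{dt^2}\Big|_{t=0}S(A+ta).$$
The action is invariant under automorphisms of $E$, including those that move points of $X$. The infinitesimal gauge directions are
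$$R(\xi,u)=d_A\xi+fu,\qquad fu:=\iota_uF,\qquad \xi\in\Omega^0(E),\ u\in\Gamma(TX).$$
Their orthogonal complement is the *slice*
$$\mathcal K=\{a\in\Omega^1(E): d_A^*a=0,\ f^*a=0\}.$$
Definiteness makes the bundle map $f$ injective. We write $\Pi$ for the orthogonal projection onto the subbundle $W=\ker f^*$.

Symbols are normalised so that $\nabla^*\nabla$ has symbol $|\eta|^2$. We write $\sigma_D(\eta)[b]$ for the quadratic form $(\sigma_D(\eta)b,b)$.

**Theorem.** *Let $A$ be any definite connection and let $\nabla$ be the Levi-Civita connection of $g_A$. Define an operator on $\Omega^1(E)$ by*
$$P=D-d_Ad_A^*-f\,\nabla^*\nabla f^* .$$

**(a)** *For every nonzero $\eta\in T_x^*X$, the symbol $\sigma_D(\eta)$ is negative semidefinite, and its kernel is*
$$G_\eta=\{\eta\otimes e+\iota_uF:\ e\in E_x,\ u\in T_xX\}.$$

**(b)** *The operator $P$ is formally self-adjoint, equals $D$ on $\mathcal K$, and has negative definite symbol. Thus it is elliptic, and it has a complete orthonormal system of smooth eigenforms whose eigenvalues tend to $-\infty$. The operator $\Pi(D-d_Ad_A^*)$ on sections of $W$ also has negative definite symbol and these spectral properties.*

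**(c)** *There are constants $c,C>0$ such that*
$$H(a,a)\le -c\|a\|_{H^1}^2+C\|a\|_{L^2}^2\qquad(a\in\mathcal K).$$
*Let $k<\infty$ be the number of nonnegative eigenvalues of $P$, counted with multiplicity. Every subspace of $\mathcal K$ on which $H\ge0$ has dimension at most $k$.*

The main analytic theorem of Fine, Krasnov and Panov [FKP, Theorem 5.1] says that the Hessian is "elliptic modulo gauge, with finitely many positive eigenvalues". They define this to mean that, on $\mathcal K$, the Hessian is the restriction of an elliptic operator whose spectrum is bounded above. This is contained in (b). Part (a) is their Proposition 5.15.

## 2. Previous work and what is new

The only general proof I know of is the one in [FKP, §5.1]. It proceeds by linearising the Euler–Lagrange operator. This requires:

- the first variation of $S$, and the variations of the volume form and of the normalised matrix $M_A$;
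- the derivative of $M_A^{-1/2}$, obtained by inverting a Sylvester operator;
- an auxiliary inner product on $S^2E$, to show that the resulting endomorphism $L_A$ is semidefinite;
- the adjoint of a first-order operator $\delta_A$, computed from self-duality and the Bianchi identity, to identify the principal part with a multiple of $\delta_A^*L_A\delta_A$;
- a surjectivity argument and a dimension count, to find the kernel of the symbol.

Related results concern special backgrounds or other functionals. Krasnov [K2] observed that the Lagrangian linearised about constant curvature is semidefinite. Fine [F] proved ellipticity modulo gauge for the first-order anti-self-dual Einstein equation. Fine, Krasnov and Singer [FKS] computed the Hessian at critical points through the Plebanski action, and proved that it is definite modulo gauge when $s/12+W^+<0$. Artacho [A] recently proved strict linear stability for the Einstein–Hilbert action under the same curvature condition.

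The contribution here is a simpler proof, with two new features.

1. **None of the five steps listed above is needed.** We read the symbol directly from the Lagrangian, along lines on which $M$ is affine. Cauchy–Schwarz gives its sign, and the equality case gives its kernel explicitly.

2. **Gauge fixing is done on the whole bundle, without using gauge invariance.** The argument in [FKP] uses $DR=0$ to make $D$ act on sections of $W$. That identity holds only at critical points (see §4). The operator $P$ avoids it, so the statement holds literally at every definite connection.

The underlying principle is classical: a convex function of null Lagrangians satisfies the Legendre–Hadamard condition. See Ball [B], and [BDS, S] for differential forms. The concavity of $(\operatorname{tr}\sqrt M)^2$ and the electric–magnetic splitting of curvature are also well known. We prove what we need about them.

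The only outside input is standard linear elliptic theory, which [FKP] also uses. See [T, Chapters 5 and 7] and [LM, §III.5].

> **(E)** Let $Q$ be a formally self-adjoint second-order differential operator with negative definite symbol, on a Euclidean vector bundle over a closed manifold. Then Gårding's inequality $\langle Qa,a\rangle\le-c\|a\|_{H^1}^2+C\|a\|^2_{L^2}$ holds for some $c,C>0$. Moreover, $L^2$ has an orthonormal basis of smooth eigensections of $Q$, with eigenvalues tending to $-\infty$.

## 3. Proof of the theorem

**Lemma.** *Let $M,N$ be real symmetric matrices with $M>0$, and put $h(t)=(\operatorname{tr}\sqrt{M+tN})^2$. Then $h''(0)\le0$, with equality if and only if $N\in\mathbb RM$.*

*Proof.* Let $Y(t)=\sqrt{M+tN}$. Since $Y^2$ is affine in $t$, we have $\ddot YY+Y\ddot Y=-2\dot Y^2$. Multiplying by $Y^{-1}$ and taking traces gives $\operatorname{tr}\ddot Y=-\operatorname{tr}(Y^{-1}\dot Y^2)$. Hence
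$$\tfrac12h''=(\operatorname{tr}\dot Y)^2-\operatorname{tr}Y\cdot\operatorname{tr}(Y^{-1}\dot Y^2)\le0,$$
by Cauchy–Schwarz for $Y^{1/2}$ and $Y^{-1/2}\dot Y$ in the inner product $\operatorname{tr}(U^{\mathsf T}V)$.

Equality at $t=0$ forces $\dot Y=\mu Y$ for some $\mu\in\mathbb R$, and then $N=\dot YY+Y\dot Y=2\mu M$. Conversely, if $N\in\mathbb RM$, then $h$ is affine. ∎

**Proof of (a).** The curvature of $A+ta$ is $F+t\,d_Aa+\frac12t^2[a\wedge a]$. Writing $L',L''$ for the fibrewise derivatives of $L$ at $F$, the chain rule gives
$$H(a,a)=\int_X\big(L''(d_Aa,d_Aa)+L'([a\wedge a])\big)\,\nu .$$
So $D=d_A^*L''d_A$ plus a term of order zero. Therefore, for $b\in T_x^*X\otimes E_x$,
$$\sigma_D(\eta)[b]=\frac{d^2}{dt^2}\Big|_{t=0}L(F+t\,\eta\wedge b).\tag{1}$$

Complete $\eta$ to a basis $\eta,\theta^1,\theta^2,\theta^3$ of $T_x^*X$ whose wedge product is $\nu$. For $z\in\mathbb R^3$ put
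$$z^\flat=z_1\theta^1+z_2\theta^2+z_3\theta^3,\qquad z^\star=z_1\,\theta^2\wedge\theta^3+z_2\,\theta^3\wedge\theta^1+z_3\,\theta^1\wedge\theta^2 .$$
Split $F$ into electric and magnetic parts, and split $b$ similarly:
$$F_i=\eta\wedge\alpha_i^\flat+B_i^\star,\qquad b_i\equiv\beta_i^\flat \pmod{\eta},\qquad \alpha_i,B_i,\beta_i\in\mathbb R^3 .$$
Then
$$M_{ij}=\alpha_i\cdot B_j+\alpha_j\cdot B_i .$$
The $B_i$ form a basis of $\mathbb R^3$, because $\sum z_iB_i=0$ implies $z^{\mathsf T}Mz=0$, and so $z=0$.

Adding $t\,\eta\wedge b$ to $F$ replaces $\alpha_i$ by $\alpha_i+t\beta_i$ and leaves $B_i$ unchanged. Thus
$$M(F+t\,\eta\wedge b)=M+tN,\qquad N_{ij}=\beta_i\cdot B_j+\beta_j\cdot B_i .$$
By (1) and the Lemma, $\sigma_D(\eta)[b]\le0$, with equality exactly when $N=\lambda M$ for some $\lambda\in\mathbb R$. Now
$$\begin{aligned}
N=\lambda M
&\iff \text{the linear map of }\mathbb R^3\text{ sending }B_i\mapsto\beta_i-\lambda\alpha_i\text{ is skew}\\
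&\iff \text{there is }v\in\mathbb R^3\text{ with }\beta_i=\lambda\alpha_i+B_i\times v\ \text{ for }i=1,2,3 .
\end{aligned}$$
On the other hand, the tangent vector $u$ with $\eta(u)=\lambda$ and $\theta^j(u)=v_j$ satisfies
$$\iota_uF_i\equiv(\lambda\alpha_i+B_i\times v)^\flat\pmod\eta .$$
So $\sigma_D(\eta)[b]=0$ exactly when $b-\iota_uF\in\eta\otimes E_x$ for some $u$, that is, when $b\in G_\eta$. The zero set of a semidefinite quadratic form is its kernel. ∎

**Proof of (b).** By its definition, $P$ is formally self-adjoint and equals $D$ on $\mathcal K$. Its symbol is
$$\sigma_P(\eta)[b]=\sigma_D(\eta)[b]-|\iota_{\eta^\sharp}b|^2-|\eta|^2|f^*b|^2 ,$$
where $\eta^\sharp$ is the vector dual to $\eta\neq0$. All three terms are nonpositive. If the first vanishes, then $b\in G_\eta$ by (a). If the other two vanish, then $b\perp G_\eta$. Hence the symbol is negative definite.

Its restriction to $W$, as a quadratic form, is also negative definite. This restriction is the symbol of the formally self-adjoint operator $\Pi P=\Pi(D-d_Ad_A^*)$ on sections of $W$. Now apply (E) to both operators. ∎

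**Proof of (c).** On $\mathcal K$ we have $H(a,a)=\langle Pa,a\rangle$, so the estimate is Gårding's inequality for $P$. A subspace of $\mathcal K$ of dimension greater than $k$ contains some $a\ne0$ orthogonal to all eigenforms of $P$ with nonnegative eigenvalue. For this $a$ we have $H(a,a)<0$. ∎

This completes the proof of the theorem.

**Remark.** The particular Lagrangian entered only through the Lemma. The theorem therefore holds for $\int_X\varphi(M)\,\nu$ whenever $\varphi$ is a smooth, $\mathrm{SO}(3)$-invariant function on positive matrices that is homogeneous of degree one and satisfies the conclusion of the Lemma. One example is $\varphi(M)=-\operatorname{tr}(M^2)/\operatorname{tr}M$, which gives a negative multiple of the energy in [F]. Its second derivative in the direction $N$ is
$$-\frac{2}{\operatorname{tr}M}\Big|N-\frac{\operatorname{tr}N}{\operatorname{tr}M}M\Big|^2 .$$

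## 4. Complement: eigenforms in the slice

Alongside their theorem, [FKP] state that $\mathcal K$ is a complement to the gauge directions and that it has a complete basis of eigenforms. Neither fact was needed above. We derive both for completeness, in a form valid at every definite connection.

We use two further standard properties of the operators in (E), from the same references. If $Qa\in H^s$, then $a\in H^{s+2}$. Also, the Green operator of $Q$ is bounded from $H^s$ to $H^{s+2}$ for every $s$.

**Proposition.** *Let $A$ be any definite connection.*

1. *There is an orthogonal decomposition $\Omega^1(E)=\operatorname{im}R\oplus\mathcal K$. Write $p$ for the projection onto $\mathcal K$.*
2. *The operator $pD$, which represents $H|_{\mathcal K}$, has an $L^2$-complete orthonormal system of smooth eigenforms in $\mathcal K$. Only finitely many eigenvalues, counted with multiplicity, exceed any given real number.*
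3. *We have $DR=0$ if and only if $A$ is critical. In that case $pD=D$, so the eigenforms in part 2 are eigenforms of both $D$ and $P$.*

*Proof.* **1.** The operator $T=\Pi d_A$ on $\Omega^0(E)$ has injective symbol. Indeed, if $\eta\otimes e=\iota_uF$ with $\eta\ne0$, then $F(u,\cdot)$ vanishes on the 3-plane $\ker\eta$. Definiteness gives $u=0$, and hence $e=0$.

So $T^*T$ has a Green operator $\mathcal G$. Put
$$p=\Pi-T\mathcal GT^*.$$
This operator is bounded on every $H^s$. It takes values in $W$ and satisfies $d_A^*p=T^*p=0$, so $pa\in\mathcal K$ for smooth $a$. With $\xi=\mathcal GT^*a$, we also have
$$a-pa=d_A\xi+(1-\Pi)(a-d_A\xi)\in\operatorname{im}R .$$

**2.** Let $V$ be the $H^1$-closure of $\mathcal K$. By (c), the form $C\langle\cdot,\cdot\rangle_{L^2}-H$ is an inner product on $V$ equivalent to that of $H^1$. Rellich's lemma and the spectral theorem for compact operators give an orthonormal basis $a_n\in V$ of the $L^2$-closure of $\mathcal K$ with
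$$H(a_n,b)=\lambda_n\langle a_n,b\rangle\qquad(b\in V).$$
Only finitely many $\lambda_n$ exceed any given number. Testing against $pb$ for smooth $b$ shows that $pDa_n=\lambda_na_n$ as distributions.

It remains to prove smoothness. The symbols of $1-\Pi$ and $T$ take values in $G_\eta$. By (a), $D(1-\Pi)$ has order at most 1 and $DT$ has order at most 2. The same bounds hold for their adjoints. Hence
$$(1-p)D=(1-\Pi)D+T\mathcal G\,T^*D$$
maps $H^s$ to $H^{s-1}$. Since
$$Pa_n=Da_n=\lambda_na_n+(1-p)Da_n,$$
elliptic regularity shows that $a_n\in H^s$ implies $a_n\in H^{s+1}$. So $a_n$ is smooth.

**3.** Gauge invariance gives $dS_{A'}(d_{A'}\xi+\iota_uF_{A'})=0$ for every definite $A'$. Differentiating at $A'=A$ in the direction $a$ gives
$$H\big(a,R(\xi,u)\big)=-\,dS_A\big([a,\xi]+\iota_ud_Aa\big).$$
If $A$ is critical, then $DR=0$. Thus $R^*D=0$, and so $pD=D$.

Conversely, if $DR=0$, then $dS_A$ vanishes on every form $[a,\xi]$. These forms span $\Omega^1(E)$, by a partition of unity and the identity $[\mathfrak{so}(3),\mathfrak{so}(3)]=\mathfrak{so}(3)$. Hence $A$ is critical. ∎
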